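\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\II}{\mathrm{II}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Scattering data determine lens data on non-trapping manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The scattering data of a compact Riemannian manifold record where, and in which direction, a geodesic starting at the boundary returns to it. The lens data also record its length. We prove that a manifold with the scattering data of a non-trapping manifold has its lens data as well. This holds in every dimension $n\ge2$, with no assumption on conjugate points, on the shape of the boundary or on the second manifold. It was known for simple surfaces (Wen) and for generic non-trapping surfaces without conjugate points (Croke--Wen). As a consequence, flat balls of every dimension are scattering rigid.
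\end{abstract}
\maketitle

\section{Introduction}
\subsection{Invisible lenses}
A light ray entering the invisible Eaton lens makes one loop around the center and then continues along its original line. Every ray is delayed by the same amount, so an observer without a clock sees empty space. The price is an infinite refractive index at the center. Wen asked whether this price must be paid.

\begin{ques}[Wen \cite{We}]\label{ques:inv}
Is a smooth Riemannian manifold that scatters geodesics like a flat ball isometric to that ball?
\end{ques}

Wen showed that the answer is yes in dimension two, by an argument from knot theory. We answer the question in all dimensions, as a special case of a theorem on the recovery of lengths.

\subsection{Scattering rigidity and lens rigidity}
Our Riemannian manifolds with boundary are smooth, compact, connected and of dimension $n\ge2$. Let $\pi:\Omega M\to M$ be the unit tangent bundle and $\nu$ the inward unit normal of $\partial M$. The sign of $\langle v,\nu\rangle$ divides $\partial\Omega M$ into three sets $\partial_+$, $\partial_0$ and $\partial_-$. For $v\in\partial_+$, let $\gamma^M_v$ be the geodesic with initial vector $v$, stopped at the first time $\tau_M(v)\in(0,\infty]$ at which it meets $\partial M$ again. If this time is finite, the final vector is denoted by $\alpha_M(v)\in\partial_-\cup\partial_0$.

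Let $h:\partial M\to\partial N$ be an isometry. Matching the inward normals, we use $h$ to identify $T_xM$ with $T_{h(x)}N$, and thus $\partial\Omega M$ with $\partial\Omega N$.

\begin{defn}
$M$ and $N$ have the same \emph{scattering data} if $\alpha_M=\alpha_N$, and the same \emph{lens data} if in addition $\tau_M=\tau_N$. We call $M$ \emph{scattering rigid} (resp.\ \emph{lens rigid}) if $h$ extends to an isometry whenever $N$ has the same scattering data (resp.\ lens data) as $M$.
\end{defn}

If both boundaries are assumed to be strictly convex and $M$ is non-trapping, the first variation formula recovers the lengths; this goes back to Michel \cite{Mi}. Hypotheses on the second metric at the boundary are common in scattering rigidity theorems, see for instance \cite{GMT}. They cannot be read off locally from the data: the boundary of the Eaton lens is totally geodesic.

\subsection{Non-trapping manifolds}
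\begin{defn}
$M$ is \emph{non-trapping} if it contains no geodesic of infinite length. Here a geodesic is a solution of the geodesic equation, and it may touch the boundary or run along it. $M$ is \emph{simple} if it is non-trapping, has strictly convex boundary and has no conjugate points.
\end{defn}

Wen \cite{We} proved that scattering data determine lens data when $M$ is a simple surface. Together with the theorem of Pestov--Uhlmann \cite{PU}, this makes simple surfaces scattering rigid. The closest result to ours is the following extension. A \emph{switch point} is a zero of the geodesic curvature of $\partial M$ near which this curvature does not vanish identically.

\begin{thm}[Croke--Wen \cite{CW}]
Let $M$ be a non-trapping surface without conjugate points and with finitely many switch points. A surface with the same scattering data as $M$ has the same lens data.
\end{thm}

In higher dimensions, Croke \cite{Cr} proved that the flat product $D^{n-1}\times S^1$, $n\geq3$, is scattering rigid. We remove the restrictions on the dimension, on conjugate points and on the boundary from the theorem of Croke and Wen.

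\begin{thm}\label{thm:main}
Let $M$ be a non-trapping manifold of dimension $n\ge2$. If $N$ has the same scattering data as $M$, then it has the same lens data. In particular, $M$ is scattering rigid if and only if it is lens rigid.
\end{thm}

We do not assume that $N$ is non-trapping or homeomorphic to $M$. Known boundary rigidity theorems now give the following corollary, whose first case answers Question \ref{ques:inv}.

\begin{cor}\label{cor:simple}
A simple manifold $M$ is scattering rigid in each of the following cases.
\begin{enumerate}
\item $M$ is a domain in $\real^n$ \cite{Gr}, in an open hemisphere \cite{Mi}, or in a symmetric space of negative curvature \cite{BCG}.
\item The metric is close to a flat or hyperbolic one, in the sense of \cite{BI1,BI2}.
\item $n\ge3$, and $M$ has no focal points or has non-negative sectional curvature \cite[Corollary 1.2]{SUV}.
\end{enumerate}
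\end{cor}

\begin{rem}
By Theorem \ref{thm:main}, the scattering rigidity of all simple manifolds is equivalent to Michel's conjecture \cite{Mi} that they are boundary rigid. That conjecture is open for $n\ge3$, and we do not prove it.
\end{rem}

\begin{rem}
The non-trapping hypothesis cannot be dropped \cite{We,CW}. Appendix \ref{sec:example} shows that more can go wrong without it: on the ball of any dimension, a metric with strictly convex boundary and a metric with totally geodesic boundary can have the same scattering data.
\end{rem}

\subsection{Scheme of the proof}
The excess $e=\tau_N-\tau_M$ is locally constant on the set of geodesics that exit transversally. In section \ref{sec:boundary} we show that a positive excess on very short geodesics of $M$ forces an entire component of $\partial N$ to look like the boundary of the Eaton lens. We call it an Eaton component.

In section \ref{sec:additive} we study functions which, like $e$, add up when a geodesic is cut at a point of tangency. Such a function is represented by a closed $1$-form on $\Omega M$. Turning the tangent vector of a geodesic through the angle $\pi$ then shows that the function is odd under reversal, up to contributions from Eaton components. As $e$ is even, it vanishes if there are no such components. Croke and Wen \cite{CW} also use the additivity of $e$ and compare a geodesic with its reverse, by a construction special to surfaces without conjugate points. For generic boundaries, the topology of the space of geodesics was studied by Katz \cite{Ka}.

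It remains to exclude Eaton components. In section \ref{sec:index} we show that the difference $\mu$ between the numbers of conjugate points in $N$ and in $M$ is additive too, and that $\mu\ge n-2$ near an Eaton component. In section \ref{sec:proof} this leads to a contradiction. If the boundary is disconnected, we use a shortest curve between components. If it is connected and $n\geq3$, we apply Morse theory to the difference of the length functionals of $N$ and $M$. Differences of generating functions are a standard tool in symplectic topology (see Viterbo \cite{Vi}), and the shift by $\mu$ is analogous to Seidel's grading shift for Dehn twists \cite{Se}.

\section{The boundary of $N$}\label{sec:boundary}
Until the appendix, $M$ is non-trapping and $N$ has the same scattering data $\alpha=\alpha_M=\alpha_N$. Embed $M$ and $N$ in closed manifolds $\hat M$ and $\hat N$ of the same dimension, with geodesic flows $\Phi^M_t$, $\Phi^N_t$ and generators $Z_M$, $Z_N$. Let $\rho_M$ be a smooth function on $\hat M$ which is positive inside $M$, negative outside, and equal to the signed distance near $\partial M$. Put $\II_M(Y,Y')=\langle\nabla_YY',\nu\rangle$ and $\kappa_M(w)=\II_M(w,w)$ for $w\in\partial_0$. The geodesic tangent to $w$ satisfies $\rho_M''=-\kappa_M(w)$ there. We use the same notation for $N$.

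A vector in $\Omega\hat M$ is \emph{generic} if its geodesic is nowhere tangent to $\partial M$. The other vectors form the image of the $(2n-2)$-manifold $\partial_0\times\real$. This is a flow-invariant null set, so it also meets $\partial_\pm$ in null sets. Hence
\[
U=\{v\in\partial_+:\alpha(v)\in\partial_-\}
\]
is dense in $\partial_+$. It is open, and $\alpha,\tau_M,\tau_N$ are smooth on it. For $v\in U$ we call $\gamma^M_v$ and $\gamma^N_v$ \emph{chords}. The reversed chords have the initial vector $\bar v=-\alpha(v)$.

Let $\lambda$ be the $1$-form $\lambda_v=\langle v,\pi_*\,\cdot\,\rangle$ on $\partial\Omega M$. The first variation formula gives $d\tau_M=\alpha^*\lambda-\lambda=d\tau_N$ on $U$. So
\[
e=\tau_N-\tau_M
\]
is locally constant on $U$, and clearly $e(\bar v)=e(v)$.

Write $v(w,\theta)=\cos\theta\,w+\sin\theta\,\nu$ for $w\in\partial_0$, and let $Y$ be the geodesic vector field of $\partial M$, a vector field on $\partial_0$. At $w\in\partial_0$ both generators are tangent to $\partial\Omega M$, and the Gauss formula gives
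\begin{equation}\label{eq:Z}
Z_M=Y-\kappa_M\partial_\theta,\qquad Z_N=Y-\kappa_N\partial_\theta.
\end{equation}

Let $C=\{w\in\partial_0:\kappa_M(w)>0\}$. For $w\in C$ and small $\theta>0$ we have $v(w,\theta)\in U$. By the implicit function theorem, $\tau_M$ extends smoothly to $\theta=0$ near $w$, with
\[
\tau_M(v(w,\theta))=\frac{2\theta}{\kappa_M(w)}+O(\theta^2).
\]
We call these the \emph{short chords} at $w$. A locally constant function $a$ on $U$ takes a single value on them. We denote this value by $a_w$; it is locally constant in $w\in C$. Note that $e_w\ge0$, because $\tau_N>0$.

\begin{prop}\label{prop:eaton}
Let $w\in C$ and $L=e_w$. If $L=0$, then $\kappa_N(w)=\kappa_M(w)$. If $L>0$, the boundary component $\Sigma$ containing $\pi(w)$ has the following properties.
\begin{enumerate}
\item It is strictly convex in $M$ and totally geodesic in $N$.
\item For all $w'\in\Omega\Sigma$ we have $e_{w'}=L$ and $\Phi^N_L(w')=w'$.
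\item Along any geodesic of $N$ tangent to $\Sigma$, every normal Jacobi field that vanishes at time $0$ vanishes at time $L$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C_0$ be the component of $C$ containing $w$. For $w'\in C_0$ put $v_\theta=v(w',\theta)$ and $\tau(\theta)=\tau_M(v_\theta)$. For small $\theta\ge0$,
\begin{equation}\label{eq:short}
\Phi^N_{L+\tau(\theta)}(v_\theta)=\Phi^M_{\tau(\theta)}(v_\theta).
\end{equation}
Setting $\theta=0$ shows that $\Phi^N_L$ fixes $C_0$ pointwise. Differentiating at $\theta=0$ and using \eqref{eq:Z}, we get
\begin{equation}\label{eq:mult}
d\Phi^N_L(\partial_\theta)=\partial_\theta+\frac2{\kappa_M}(Z_M-Z_N)=\Big(\frac{2\kappa_N}{\kappa_M}-1\Big)\partial_\theta .
\end{equation}
For $L=0$ this says that $\kappa_N=\kappa_M$.

Suppose that $L>0$. The geodesic of $\hat N$ tangent to $w'$ is a limit of chords, so it stays in $N$ for time $L$. Hence $\kappa_N(w')\le0$. The map $d\Phi^N_L$ fixes $Y$ and $Z_N$, and therefore their difference $\kappa_N\partial_\theta$. The factor in \eqref{eq:mult} is negative, so
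\[
\kappa_N(w')=0,\qquad d\Phi_L^N(\partial_\theta)=-\partial_\theta .
\]

Next put $f(\theta,t)=\rho_N(\pi\Phi^N_t(v_\theta))$. At $(0,L)$ we have $f_t=0$, $f_{tt}=-\kappa_N(w')=0$ and $f_{t\theta}=-1$. Differentiating the identity $f(\theta,L+\tau(\theta))=0$ twice at $\theta=0$ gives
\[
f_{\theta\theta}(0,L)=\frac4{\kappa_M(w')}.
\]
The left side makes sense for all $w'$ in the compact set $\partial_0$ and is continuous there. So $\kappa_M$ has a positive lower bound on $C_0$, and $C_0$ is both open and closed in $\partial_0$. If $n\ge3$, it follows that $C_0=\Omega\Sigma$. If $n=2$, then $\Omega\Sigma=C_0\cup-C_0$, and $e_{-w'}=e_{w'}$ by reversal. This proves (1) and (2).

Finally, $d\Phi^N_L$ fixes $T_{w'}\partial_0$ and reverses $\partial_\theta$. It therefore preserves the tangent space of the fiber of $\Omega N$, which is (3).
\end{proof}

\begin{defn}
A boundary component as in Proposition \ref{prop:eaton}, with $L>0$, is an \emph{Eaton component}. Let $K\subset\partial_0$ be the union of the sets $\Omega\Sigma$ over all Eaton components $\Sigma$.
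\end{defn}

\section{Additive functions}\label{sec:additive}
\subsection{Grazing segments}
The boundary of $M$ may have very degenerate tangencies with geodesics. The following lemma lets us avoid them.

\begin{lem}\label{lem:sard}
Let $I\subset\Omega\hat M$ be a closed coordinate cube and $T>0$. Suppose that $z$ and $\Phi^M_T(z)$ are based outside $M$ for all $z\in I$, and put $f(z,t)=\rho_M(\pi\Phi^M_t(z))$ for $0\le t\le T$. Along almost every line $z(s)$ in a given coordinate direction, the system $f=f_t=0$ has finitely many solutions $(s,t)$, and $f_s\ne0$ and $f_{tt}\ne0$ at each of them.
\end{lem}
\begin{proof}
The set $\{f=f_t=0\}$ is the preimage of $\partial_0$ under the submersion $(z,t)\mapsto\Phi^M_t(z)$, so it is a manifold of dimension $2n-2$. Map it to $\real^{2n-2}$ by forgetting $t$ and the given coordinate. This map is regular at a point exactly when the Jacobian of $(f,f_t)$ in $(s,t)$, which is $f_sf_{tt}$, does not vanish. Now apply Sard's theorem and compactness.
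\end{proof}

\begin{defn}
A \emph{grazing segment} is a geodesic segment $g$ in $M$ which meets $\partial M$ transversally at both ends and otherwise only in finitely many tangencies, at which $\kappa_M<0$. A \emph{splitting} of $g$ is a smooth family of geodesics $g_s$ in $\hat M$, $s\ge0$, such that $g_0$ extends $g$ and $\partial_s\rho_M(g_s(t))\ne0$ at $s=0$ at each time of tangency. The tangencies where this derivative is negative are the \emph{cuts}.
\end{defn}

For small $s>0$, the part of $g_s$ that follows $g$ meets $M$ in consecutive chords. Their initial vectors $v_1(s),\dots,v_k(s)\in U$ depend continuously on $s$. As $s\to0$, the chords converge to the pieces into which the cuts divide $g$. At a cut with tangent vector $w$, the vectors with which $g_s$ exits and re-enters $M$ are, in coordinates on $\partial\Omega M$,
\begin{equation}\label{eq:cut}
w-c\sqrt s\,Z_M(w)+O(s)\quad\text{and}\quad w+c\sqrt s\,Z_M(w)+O(s),\qquad c>0.
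\end{equation}

\begin{defn}
A locally constant function $a:U\to\real$ is \emph{additive} if, for every grazing segment, the sum $a(v_1(s))+\dots+a(v_k(s))$ for small $s>0$ does not depend on the splitting.
\end{defn}

\begin{lem}\label{lem:limit}
Let $g$ be a grazing segment, and let $g^N$ be the maximal geodesic in $N$ with the same initial vector. For every splitting, the chords $\gamma^N_{v_i(s)}$ converge to consecutive pieces of $g^N$ which make up all of it. In particular, $e$ is additive. Moreover, $\kappa_N=\kappa_M$ at every cut.
\end{lem}
\begin{proof}
Since $e(v_i(s))$ is constant, the lengths of the chords $\gamma^N_{v_i(s)}$ converge. So these chords converge to geodesic segments in $N$ with the same initial and final vectors as the pieces of $g$. The segments fit together to a geodesic in $N$ whose final vector lies in $\partial_-$. It cannot be prolonged in $N$, so it is $g^N$. Thus $\sum_ie(v_i(s))$ is the length of $g^N$ minus that of $g$.

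Let $\Gamma\subset\Omega\hat N$ be the orbit segment of $g^N$, slightly prolonged at both ends. It is an embedded arc, since $g^N$ is not periodic. We claim that each $v_i(s)$ is at distance $O(s)$ from $\Gamma$. This is clear for $i=1$. If it holds for some $i<k$, it also holds for $\alpha(v_i(s))$, which is obtained by applying the flow of $N$ for a bounded time. By \eqref{eq:cut}, $Z_M(w)$ is then tangent to $\Gamma$ at the $i$-th cut $w$. This gives $\kappa_N(w)=\kappa_M(w)$ by \eqref{eq:Z}, and it gives the claim for $i+1$ by \eqref{eq:cut} again.
\end{proof}

For surfaces, the next statement appears in \cite{CW}.

\begin{cor}\label{cor:II}
$\II_N=\II_M$ at every point of $\partial M$ at which $\kappa_M$ takes a negative value.
\end{cor}
\begin{proof}
Let $\kappa_M(w)<0$. As $M$ is non-trapping, we can apply Lemma \ref{lem:sard} with $w=\Phi^M_t(z)$ for some $z$ in the interior of $I$ and some $t\in(0,T)$. Choose a coordinate direction with $f_s(z,t)\ne0$. The map in the proof of that lemma is then a local diffeomorphism at $(z,t)$, so there are tangencies arbitrarily close to $w$ on the lines that the lemma provides. Each of them is a cut of a splitting, obtained by moving along the line in the appropriate direction. Hence $\kappa_N=\kappa_M$ on a dense subset of the open set $\{\kappa_M<0\}$, and so on all of it. A quadratic form is determined by its values on an open cone.
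\end{proof}

\subsection{Reversing a chord}
Let $v\in U$, and let $E$ be a parallel unit normal field along $\gamma=\gamma^M_v$. The vectors
\begin{equation}\label{eq:square}
\cos s\,\gamma'(t)+\sin s\,E(t),\qquad 0\le s\le\pi,\quad 0\le t\le\tau_M(v),
\end{equation}
form a square in $\Omega M$. Its sides $t=0$ and $t=\tau_M(v)$ are arcs $\beta_0$ and $\beta_1$ in $\partial\Omega M$. Each of them crosses $\partial_0$ exactly once. Call the crossing points $w_0$ and $w_1$.

\begin{prop}\label{prop:reverse}
Let $a$ be additive, and suppose that $a_w=0$ for all $w\in C\setminus K$. Set $a_w=0$ for $w\in\partial_0\setminus C$ as well. Then
\[
a(v)+a(\bar v)=a_{w_0}+a_{w_1}.
\]
\end{prop}
\begin{proof}
We write $\Phi=\Phi^M$ and regard $a$ as a function of chords in $M$.

\emph{Step 1: sums along geodesics.} Let $\mathcal S$ be the open set of pairs $(\xi,T)$, $T>0$, such that $\xi$ and $\Phi_T\xi$ are based outside $M$ and $\Phi_{[0,T]}\xi$ misses $K$. If this segment has no tangency with $\partial M$, let $A(\xi,T)$ be the sum of $a$ over its chords. We claim that $A$ extends to a locally constant function on $\mathcal S$.

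Small changes of $T$ do not affect $A$. Fix $T$ and a cube $I$ with $I\times\{T\}\subset\mathcal S$. Then $A(\cdot,T)$ is defined and locally constant on an open subset of $I$ of full measure. On a line given by Lemma \ref{lem:sard}, it is undefined at finitely many points. At such a point, the geodesic meets $M$ in grazing segments and in isolated tangencies belonging to $C\setminus K$. The two directions of the line give two splittings of each grazing segment, and these contribute equally to $A$. An isolated tangency gives a short chord on one side, which contributes $0$. So $A$ is constant along almost every line in each coordinate direction. By Fubini's theorem it is constant almost everywhere on $I$, and hence wherever it is defined. This proves the claim.

\emph{Step 2: a closed form.} Cover $\Omega M$ by finitely many relatively open sets $O_i$, with numbers $T_i>0$, such that for all $\xi\in O_i$ the vector $\Phi_{-T_i}\xi$ is based outside $M$ and $\Phi_{[-T_i,0)}\xi$ misses $K$. Near a point of $K$, strict convexity allows us to take $T_i$ small, so that each of these segments meets at most one chord. For a vector not in $K$, follow its geodesic backwards until just after it leaves $M$, which it does because $M$ is non-trapping. This segment misses $K$, since a geodesic through a vector of $K$ meets $M$ there in an isolated point.

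For generic $\xi\in O_i$, let $F_i(\xi)$ be the sum of $a$ over the chords of $\Phi_{[-T_i,0]}\xi$ which precede the chord containing $\xi$. If $T_i>T_j$, then on $O_i\cap O_j$
\[
F_i(\xi)-F_j(\xi)=A(\Phi_{-T_i}\xi,\,T_i-T_j).
\]
By Step 1, each difference $F_i-F_j$ extends to a locally constant function $c_{ij}$ on $O_i\cap O_j$. Take a partition of unity $\chi_j$ subordinate to the cover, and put $u_i=\sum_j\chi_jc_{ij}$. Then $u_i-u_j=c_{ij}$. So $\omega=du_i$ is a smooth closed $1$-form on $\Omega M$, and $H=u_i-F_i$ is a well-defined function of generic vectors.

Define $G$ on the generic vectors of $\partial\Omega M$ by
\[
G(v)=H(v),\qquad G(\alpha(v))=H(\alpha(v))-a(v)\qquad(v\in U).
\]
Each $F_i$ is locally constant along a generic chord. Therefore
\begin{equation}\label{eq:chord}
\int_{\Phi_{[0,\tau_M(v)]}v}\omega=H(\alpha(v))-H(v)=G(\alpha(v))-G(v)+a(v).
\end{equation}

\emph{Step 3: the form on the boundary.} For generic $\xi\in O_i\cap\partial\Omega M$, the number $u_i(\xi)-G(\xi)$ is the sum of $a$ over all complete chords of $\Phi_{[-T_i,0]}\xi$. Let $\xi_0\in O_i\cap\partial\Omega M$ with $\xi_0\notin K$. The vectors near $\xi_0$ that are based outside $M$ form a connected set, a half-ball. By Step 1, $A(\Phi_{-T_i}\xi',T_i)$ is constant for $\xi'$ in this set. A generic boundary vector near $\xi_0$ is moved into this set by flowing it slightly backwards if it lies in $\partial_+$, and slightly forwards if it lies in $\partial_-$. Hence $u_i-G$ is constant near $\xi_0$. Thus $G$ extends to a smooth primitive of the restriction of $\omega$ to $\partial\Omega M\setminus K$.

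Near $w\in K$ we may take $F_i=0$, so $G=u_i$ on $\partial_+$ and $G=u_i-a_w$ on $\partial_-$. The arc $\beta_0$ runs from $\partial_+$ to $\partial_-$, and $\beta_1$ runs from $\partial_-$ to $\partial_+$. So for generic $v$,
\[
\int_{\beta_0}\omega=G(-v)-G(v)+a_{w_0},\qquad
\int_{\beta_1}\omega=G(-\alpha(v))-G(\alpha(v))-a_{w_1}.
\]
The boundary of the square \eqref{eq:square} consists of the orbit segment of $v$, the arc $\beta_1$, the orbit segment of $\bar v$, and $\beta_0$ reversed. The integral of $\omega$ over this loop is zero. When we insert \eqref{eq:chord} for $v$ and $\bar v$, all values of $G$ cancel, and the stated formula remains. Both of its sides are locally constant in $(v,E)$, so it holds for every $v\in U$.
\end{proof}

\begin{cor}\label{cor:noK}
If there is no Eaton component, then $e=0$ on $U$.
\end{cor}
\begin{proof}
Proposition \ref{prop:reverse} gives $2e(v)=e(v)+e(\bar v)=0$.
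\end{proof}

\section{Conjugate points}\label{sec:index}
\subsection{Jacobi fields}
We identify a normal Jacobi field $J$ along the geodesic tangent to $v$ with its data $(J,J')\in v^\perp\oplus v^\perp$, and we write $V=0\oplus v^\perp$. Let $v\in\partial_\pm$. A curve in $\partial_\pm$ through $v$ determines a variation through geodesics in each manifold. Taking normal parts of the variation fields, we get two isomorphisms from $T_v\partial\Omega M$ to $v^\perp\oplus v^\perp$. We compare them.

Write the curve as $u(s)+p(s)\nu$ with $u$ tangent to the boundary, and let $X$ be the velocity of its base point. Let $X^\perp$ be the projection of $X$ to $v^\perp$. Then
\[
J=X^\perp,\qquad J'=\nabla^{\partial M}_su+\big(p'+\II(X,u)\big)\nu+p\nabla_X\nu .
\]
So the data in $N$ are obtained from those in $M$ by the symplectic map $\sigma_v(J,J')=(J,J'+S_vJ)$, where
\begin{equation}\label{eq:shear}
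\langle S_vX_1^\perp,X_2^\perp\rangle=-\langle v,\nu\rangle\,(\II_N-\II_M)(X_1,X_2),\qquad X_1,X_2\in T\partial M.
\end{equation}
The map $\sigma_v$ fixes $V$ and does not change $J$. Let $P^M_v$ and $P^N_v$ transport the data of Jacobi fields along the two chords of $v\in U$. Both maps represent $d\alpha$, so
\begin{equation}\label{eq:inter}
P^N_v\sigma_v=\sigma_{\alpha(v)}P^M_v .
\end{equation}

For a geodesic $\gamma:[0,\ell]\to\hat M$ or $\hat N$ and a Lagrangian space $\Lambda$ of normal Jacobi fields along it, put
\[
m(\gamma,\Lambda)=\sum_{0<t\le\ell}\dim\{J\in\Lambda:J(t)=0\}.
\]
This count adds up under concatenation. We use two classical facts about it \cite{Du,RS}. Let $\Lambda(t)$ be the space of data of $\Lambda$ at time $t$.

First, the number $m+\frac12\dim(\Lambda(0)\cap V)-\frac12\dim(\Lambda(\ell)\cap V)$ is the Maslov index of the path $\Lambda(t)$ relative to $V$, with the appropriate sign convention. Under a continuous deformation of $(\gamma,\Lambda)$, it changes by the difference of the Maslov indices of the paths traced by $\Lambda(\ell)$ and $\Lambda(0)$. In particular, $m$ is constant as long as both ends are transverse to $V$. The Maslov index of a path is unchanged if we apply to it a continuous family of symplectic maps preserving $V$.

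Second, if $\Lambda=\{J:J'(0)=BJ(0)\}$ with $B$ symmetric, then $m(\gamma,\Lambda)$ is the index plus the nullity of the form
\begin{equation}\label{eq:Q}
Q_B(X)=\langle BX(0),X(0)\rangle+\int_0^\ell\big(|X'|^2-\langle R(X,\gamma')\gamma',X\rangle\big)\,dt
\end{equation}
on normal fields with $X(\ell)=0$. For $\Lambda=V$ the same holds on fields vanishing at both ends, so $m(\gamma,V)$ is unchanged by reversing $\gamma$.

\begin{lem}\label{lem:neg}
If the normal Jacobi fields vanishing at $0$ and at some fixed $\ell_1\in(0,\ell]$ form a space of dimension $j$, then $Q_0$ has index at least $j$.
\end{lem}
\begin{proof}
For such a field $J$, let $X_J$ be $1-t/\ell_1$ times the parallel field with initial value $J'(0)$. Extend $J$ and $X_J$ by zero beyond $\ell_1$. Integration by parts gives $Q_0(J+\varepsilon X_J)=-2\varepsilon|J'(0)|^2+\varepsilon^2Q_0(X_J)$. This is negative definite in $J$ for small $\varepsilon>0$.
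\end{proof}

\subsection{The excess of conjugate points}
For $v\in U$ and a Lagrangian $\Lambda\subset v^\perp\oplus v^\perp$, define
\[
\mu(v)=m(\gamma^N_v,\sigma_v\Lambda)-m(\gamma^M_v,\Lambda).
\]

\begin{prop}\label{prop:mu}
The number $\mu(v)$ does not depend on $\Lambda$. The function $\mu$ is locally constant and additive, and $\mu(\bar v)=\mu(v)$. Moreover, $\mu_w=0$ for $w\in C\setminus K$, and $\mu_w\ge n-2$ for $w\in K$.
\end{prop}
\begin{proof}
By \eqref{eq:inter}, the ends of the two paths of Lagrangians differ by $\sigma_v$ and $\sigma_{\alpha(v)}$, which preserve $V$. So $\mu(v)$ is the difference of their Maslov indices, and these change by the same amount when $(v,\Lambda)$ is deformed. The Lagrangian Grassmannian is connected, so $\mu$ is independent of $\Lambda$ and locally constant. Taking $\Lambda=V$ shows that $\mu(\bar v)=\mu(v)$. It also shows that $\mu_w=0$ for $w\in C\setminus K$, because both chords are then arbitrarily short.

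Let $g$ be a grazing segment with initial vector $v$. Choose a Lagrangian $\Lambda$ along $g$ which is transverse to $V$ at both ends and at all tangencies; a generic one will do. Given a splitting, compute $\mu(v_i(s))$ with Lagrangians that converge to the value of $\Lambda$ at the start of the $i$-th piece of $g$. By Corollary \ref{cor:II} and \eqref{eq:shear}, $\sigma$ is the identity near every cut. Passing to the limit in \eqref{eq:inter} with Lemma \ref{lem:limit}, we find that the transport of $\sigma_v\Lambda$ along $g^N$ agrees with that of $\Lambda$ along $g$ at each cut. All limiting ends are transverse to $V$, so the counts are constant for small $s$ and equal to those of the limits. Hence
\[
\sum_i\mu(v_i(s))=m(g^N,\sigma_v\Lambda)-m(g,\Lambda),
\]
which does not depend on the splitting.

Finally, let $w\in K$ and $v=v(w,\theta)$ with $\theta>0$ small. Take $\Lambda=\{J'(0)=-S_vJ(0)\}$, so that $\sigma_v\Lambda=\{J'(0)=0\}$. As $\theta\to0$, the chord $\gamma^N_v$ converges to a closed geodesic of length $e_w$. By Proposition \ref{prop:eaton}(3) and Lemma \ref{lem:neg}, the form $Q_0$ of this geodesic has index at least $n-1$. The same is then true for nearby geodesics, so $m(\gamma^N_v,\sigma_v\Lambda)\ge n-1$.

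The vectors tangent to $\partial M$ and orthogonal to $w$ form a hyperplane in $v^\perp$, on which the form $S_v$ is $O(\theta)$ by \eqref{eq:shear}. Since $\gamma^M_v$ is short, $Q_{-S_v}$ is positive definite on the fields with $X(0)$ in this hyperplane. These have codimension one, so $m(\gamma^M_v,\Lambda)\le1$. Thus $\mu_w\ge n-2$.
\end{proof}

\section{Closed geodesics in the boundary}\label{sec:proof}
We now show that Eaton components do not exist, and prove the results stated in the introduction.

\subsection{Disconnected boundary}
\begin{prop}\label{prop:disconnected}
If there is an Eaton component $\Sigma$, then $\partial M=\Sigma$.
\end{prop}
\begin{proof}
Suppose not, and take a shortest curve in $N$ from $\Sigma$ to $\partial N\setminus\Sigma$. It is a chord $\gamma^N_v$, orthogonal to the boundary at both ends, ending on some component $\Sigma'$. Since $\Sigma$ is totally geodesic, the second variation formula shows that $Q_0\ge0$ on this chord. So $m(\gamma^N_v,V)=0$ by Lemma \ref{lem:neg}. Propositions \ref{prop:reverse} and \ref{prop:mu} now give
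\[
-2m(\gamma^M_v,V)=2\mu(v)=\mu_{w_0}+\mu_{w_1}\ge n-2 .
\]
This is impossible if $n\ge3$.

If $n=2$, it shows that $m(\gamma^M_v,V)=0$. Here $w_0$ and $w_1$ are the two ends of the parallel field $E$ along $\gamma^M_v$. In both manifolds, the Jacobi field with initial data $(0,w_0)$ has no further zero on the chord, and by \eqref{eq:inter} the two fields have the same final value. Hence the parallel field along $\gamma^N_v$ that starts with $w_0$ also ends with $w_1$.

Coorient the two chords by these parallel fields. Intersection numbers with them define cohomology classes, which we represent by closed $1$-forms $\eta_M$ on $M$ and $\eta_N$ on $N$. Both forms have period $1$ on $\Sigma$ oriented by $w_0$, period $1$ on $\Sigma'$ oriented by $w_1$, and period $0$ on the other boundary components. After adding an exact form, we may assume that their pullbacks to the boundary agree. Put
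\[
a(v')=\int_{\gamma^N_{v'}}\eta_N-\int_{\gamma^M_{v'}}\eta_M,\qquad v'\in U.
\]
This function is locally constant by Stokes' theorem, additive by Lemma \ref{lem:limit}, and odd under reversal. For $w\in C$, the value $a_w$ is the integral of $\eta_N$ over the geodesic of length $e_w$ tangent to $w$. So $a_w=0$ on $C\setminus K$, while $a_{w_0}>0$ and $a_{w_1}\ge0$. This contradicts Proposition \ref{prop:reverse}, since $a(v)+a(\bar v)=0$.
\end{proof}

\subsection{Connected boundary}
Suppose now that $\Sigma=\partial M$ is connected and strictly convex. Then $U=\partial_+$ is connected, so $e$ and $\mu$ are constants. We use the fact that a compact non-trapping manifold with strictly convex boundary is contractible (Thorbergsson \cite{Th}; see also \cite[Chapter 3]{PSU}).

We start with surfaces. The homotopy used here is the one used by Wen \cite{We}. Proposition \ref{prop:eaton} makes knot theory unnecessary.

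\begin{prop}\label{prop:surface}
If $n=2$, then $\Sigma$ is not an Eaton component.
\end{prop}
\begin{proof}
Otherwise $e$ is $k$ times the length of $\Sigma$, for an integer $k\ge1$. Fix $w\in\Omega\Sigma$. The first homology of the torus $\partial\Omega M$ has a basis $c,f$, where $c$ is the tangent lift of $\Sigma$ oriented by $w$, and $f$ is a fiber oriented by increasing $\theta$. The tangent lift of $\Sigma$ with the other orientation has class $-c$. Since $M$ is a disk, $c=f$ in $\pi_1(\Omega M)=\integer$, and $f$ is a generator.

Let $v_\theta=v(w,\theta)$ for $0\le\theta\le\pi$, and extend $\alpha$ continuously by $\alpha(\pm w)=\pm w$. Let $\beta$ be the loop that follows $\alpha(v_\theta)$ from $w$ to $-w$ and returns along $v_\theta$. Its angle decreases by $2\pi$, so $[\beta]=jc-f$ for some integer $j$. The tangent lifts of the chords $\gamma^M_{v_\theta}$ contract $\beta$ in $\Omega M$. Hence $j=1$.

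The tangent lifts of the chords $\gamma^N_{v_\theta}$ sweep out a square in $\Omega N$. Its sides $\theta=0$ and $\theta=\pi$ run $k$ times around $\Sigma$, in opposite directions. Its boundary is therefore a loop in the torus with class $2kc+[\beta]=(2k+1)c-f$, and this loop is contractible in $\Omega N$. Projecting to $N$, we see that the $(2k+1)$-fold cover of $\Sigma$ is contractible. As $\pi_1(N)$ is free, $\Sigma$ itself is contractible, so $N$ is a disk. But then $(2k+1)c-f=2kf\ne0$ in $\pi_1(\Omega N)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:morse}
If $\Sigma=\partial M$ is connected and strictly convex, then $\mu\le0$.
\end{prop}
\begin{proof}
All homology has coefficients in $\integer/2$. The letter $R$ stands for either $M$ or $N$.

\emph{Step 1: the path spaces.} The chords $\gamma^R_{\nu(x)}$, $x\in\Sigma$, form a compact family, so their exit angles have a positive lower bound. Let $dr^2+\hat g_r$ be the metric of $\hat R$ just outside $R$. Attach to $R$ the cylinder $\Sigma\times[0,\infty)$ with the metric
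\[
dr^2+\hat g_0+\chi(r/\varepsilon)(\hat g_r-\hat g_0),
\]
where $\chi$ is a cutoff function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. This gives a complete manifold $X_R$ with positive injectivity radius. Along a unit speed geodesic in the cylinder, $|r''|$ is bounded independently of $\varepsilon$, and $r''=0$ where $r\ge\varepsilon$. So $(r')^2$ changes by only $O(\varepsilon)$ while $r$ increases. For small $\varepsilon$, the continuations of our chords never return to $\Sigma$. Neither do the outward normal geodesics.

Consequently, for $q\in\Sigma$, the only critical points of the energy on the space of paths in $X_R$ from $\Sigma$ to $q$ are the constant path and the chords $\gamma^R_{\nu(x)}$ that end at $q$. This path space has the homotopy type of the homotopy fiber $\mathcal F_R$ of the inclusion $\Sigma\to R$.

Choose $0<c_0<c_1$ such that the lengths of all these chords, in both manifolds, lie in $(c_0,c_1)$. For a large integer $k$, consider broken geodesics $(x_0,\dots,x_k)$ in $X_R$ with $x_0,x_k\in\Sigma$, and put
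\[
f_R=\Big(k\sum_{i=1}^kd(x_{i-1},x_i)^2\Big)^{1/2},\qquad W_R=\{c_0\le f_R\le c_1\}.
\]
Let $W_R^0$ and $W_R^1$ be the levels $c_0$ and $c_1$. They contain no critical point of the restriction of $f_R$ to a fiber of the map $x_k$. So $W_R$ is a compact manifold with boundary $W_R^0\cup W_R^1$, and $x_k:W_R\to\Sigma$ is a fiber bundle. Its fibers $W_R(q)$ have the same dimension $d$ for $M$ and $N$. There is no critical value above $c_1$, and the only critical point below $c_0$ is the constant path. Morse theory for broken geodesics \cite[\S\S16--17]{Mil} therefore gives
\begin{equation}\label{eq:fiber}
H_*(W_R(q),W_R^0(q))\cong\tilde H_*(\mathcal F_R).
\end{equation}

Since $M$ is contractible, $\mathcal F_M\simeq\Sigma$, and its homology ends in degree $n-1$. On the other hand, $\tilde H_j(\mathcal F_N)\ne0$ for some $j\le n-1$. Otherwise the Serre spectral sequence of $\mathcal F_N\to\Sigma\to N$ would give $H_n(N,\Sigma)=0$, whereas this group contains the fundamental class. Let $b\le n-1$ be the least such $j$.

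\emph{Step 2: the difference function.} On the fiber product $W=W_N\times_\Sigma W_M$, consider $D=f_N-f_M$. At the fiberwise critical point $\gamma^R_{\nu(x)}$, the value of $f_R$ is $\tau_R(\nu(x))$, and its gradient in $x_k$ is the tangential part of $\alpha(\nu(x))$. This tangential part determines $\alpha(\nu(x))$, and $\alpha$ is injective. So the critical set of $D$ is
\[
\Delta=\{(\gamma^N_{\nu(x)},\gamma^M_{\nu(x)}):x\in\Sigma\}\cong\Sigma,
\]
and $D=e$ on it.

This critical manifold is nondegenerate. Indeed, let $(\zeta_N,\zeta_M)$ be in the kernel of the Hessian. The linearized fiberwise equations say that $\zeta_R$ is an unbroken Jacobi field, arising from a variation through geodesics normal to $\Sigma$, with final value tangent to $\Sigma$. Since the chord exits transversally, $\zeta_R$ is the derivative of $x\mapsto\gamma^R_{\nu(x)}$ along some $Y_R\in T_x\Sigma$. The two final values agree, and the linearized equation in $x_k$ says that the variations of the two gradients agree. Thus $d(\alpha\circ\nu)Y_N=d(\alpha\circ\nu)Y_M$, and $Y_N=Y_M$.

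As $\Delta$ is connected, we may compute its index at one point. By \eqref{eq:fiber} for $M$, the map $x\mapsto\pi\alpha(\nu(x))$ is onto $\Sigma$, so by Sard's theorem it has a regular point $x$. There both fiberwise Hessians are nondegenerate. Their indices are the numbers $m(\gamma^R_{\nu(x)},\Lambda_R)$ of focal points of $\Sigma$, where $\Lambda_R$ is the Lagrangian defined by the tangent space of $\nu(\Sigma)$. By the definition of $\sigma$ we have $\Lambda_N=\sigma_{\nu(x)}\Lambda_M$. Near this point $\Delta$ is a section of $W\to\Sigma$, so its index is that of the fiberwise Hessian of $D$, namely
\[
m(\gamma^N_{\nu(x)},\Lambda_N)+d-m(\gamma^M_{\nu(x)},\Lambda_M)=d+\mu .
\]

\emph{Step 3: two computations of homology.} Put
\[
W^-=(W_N^0\times_\Sigma W_M)\cup(W_N\times_\Sigma W_M^1).
\]
Near $\partial W$, take the vector field $(-\nabla f_N,\nabla f_M)$ formed from the fiberwise gradients. It strictly decreases $D$. It points strictly outwards along the two faces in $W^-$ and strictly inwards along the other two. Interpolate between this field and $-\nabla D$ in the interior. The resulting flow strictly decreases $D$ away from $\Delta$, and $D$ has only one critical value. So $\Delta$ is the maximal invariant set in $W$, and $(W,W^-)$ is an index pair for it. By Conley's theorem that the homotopy type $W/W^-$ does not depend on the index pair \cite{Co}, this quotient is the Thom space of the negative bundle of $\Delta$, up to homotopy. Hence
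\begin{equation}\label{eq:vanish}
H_j(W,W^-)=0\qquad\text{for }j<d+\mu .
\end{equation}
The same argument applies after pulling $W$ back to any finite cover of $\Sigma$.

The fiber of $(W,W^-)$ over $q$ is the product of the pairs $(W_N(q),W_N^0(q))$ and $(W_M(q),W_M^1(q))$. By Poincar\'e--Lefschetz duality and \eqref{eq:fiber},
\[
H_j(W_M(q),W_M^1(q))\cong H^{d-j}(W_M(q),W^0_M(q))\cong\tilde H^{d-j}(\Sigma).
\]
By the K\"unneth formula, the lowest degree in which the fiber has nonzero homology is thus
\[
j_0=b+d-(n-1)\le d.
\]
This homology is a finite group, so its monodromy becomes trivial on a finite cover of $\Sigma$. Over that cover, the Serre spectral sequence shows that $H_{j_0}(W,W^-)\ne0$. Comparing with \eqref{eq:vanish}, we obtain $d+\mu\le j_0\le d$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is an Eaton component. It is the whole boundary by Proposition \ref{prop:disconnected}, and $n\ge3$ by Proposition \ref{prop:surface}. Then $\mu\ge n-2>0$ by Proposition \ref{prop:mu}, contradicting Proposition \ref{prop:morse}. So there is no Eaton component, and $\tau_M=\tau_N$ on $U$ by Corollary \ref{cor:noK}.

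Now let $v\in\partial_+$ be arbitrary. Both $\tau_M(v)$ and $\tau_N(v)$ are finite. There are vectors based outside $M$ arbitrarily close to $\alpha(v)$. Flowing them backwards, we find vectors of $\partial_+$ arbitrarily close to $v$ whose geodesics are outside $M$ at a time arbitrarily close to $\tau_M(v)$. This is an open condition and $U$ is dense. So there are $v_j\in U$ with $v_j\to v$ and $\limsup\tau_M(v_j)\le\tau_M(v)$. Since $\tau_N$ is lower semicontinuous on $\partial_+$,
\[
\tau_N(v)\le\liminf\tau_N(v_j)=\liminf\tau_M(v_j)\le\tau_M(v).
\]
The same argument with $M$ and $N$ exchanged gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Let $M$ be simple, and let $N$ have the same scattering data. Then $e=0$, so $\partial N$ is strictly convex by Proposition \ref{prop:eaton}. The vectors tangent to chords of $N$, together with $\partial_0$, form a subset of $\Omega N$ which is compact and open. It is therefore all of $\Omega N$, and $N$ is non-trapping. Also $\mu=0$ by Propositions \ref{prop:reverse} and \ref{prop:mu}, so $N$ has no conjugate points. Thus $N$ is simple.

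For $p\in\partial M$, the exponential maps of $M$ and $N$ at $p$ are diffeomorphisms onto $M$ and $N$ (see \cite[Chapter 3]{PSU}), and they have the same domain because $\tau_M=\tau_N$. So $\exp^N_p\circ(\exp^M_p)^{-1}$ is a diffeomorphism, and it extends $h$. Geodesics in simple manifolds are minimizing, so $M$ and $N$ have the same distances between boundary points. We may therefore regard $N$ as a second simple metric on $M$ with the same boundary distances. In each of the listed cases, the cited theorem states that such a metric is isometric to the given one by a diffeomorphism fixing the boundary.
\end{proof}

\appendix
\section{An Eaton component in the presence of trapping}\label{sec:example}
The following example shows that Eaton components cannot be excluded by any argument near the boundary.

\begin{prop}
For every $n\ge2$ there are Riemannian $n$-balls $M$ and $N$ with the same scattering data such that $\partial M$ is strictly convex, $\partial N$ is totally geodesic, and $\tau_N=\tau_M+2\pi$ on the short chords of $M$.
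\end{prop}
\begin{proof}
Let $M$ have the metric $ds^2+r(s)^2g_{S^{n-1}}$, where $s$ is the distance from the boundary. Choose $r$ to decrease from $1$ to $\frac12$ with $r'(0)<0$, then increase to $1$, and then decrease to $0$ at a smooth pole. Its only critical points should be this minimum and this maximum, both nondegenerate. On the three monotone arcs write $ds=f_i(r)|dr|$, $i=1,2,3$. Put $b(r)=2/\sqrt{1-r^2}$. Stretching the profile, we can arrange that $f_2,f_3>b$ on $(\frac12,1)$.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac35]$ and to $\frac12$ near $1$. Define $N$ by replacing $f_1,f_2,f_3$ with
\[
f_1+b,\qquad f_2-\chi b,\qquad f_3-(1-\chi)b .
\]
This metric is smooth. On both sides of the minimum, $ds$ is changed by the smooth form $-b(r)\,dr$. Near the maximum, in the coordinate $u$ with $r=\cos u$, it is changed by $-du$. Near the boundary we again put $r=\cos u$, $u\ge0$, and use $u$ as a coordinate on $N$. Then $ds=(2+f_1(\cos u)\sin u)\,du$. So $dr/ds=0$ on $\partial N$, which is therefore totally geodesic.

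A geodesic entering at the angle $\theta$ with the boundary stays in a two-dimensional meridian section and has Clairaut constant $c=\cos\theta$. It exits at the same angle. For $c>0$, the angle it sweeps out about the pole and its length are
\[
\int\frac{c\,|ds|}{r\sqrt{r^2-c^2}}\qquad\text{and}\qquad\int\frac{r\,|ds|}{\sqrt{r^2-c^2}} .
\]
If $c<\frac12$, the geodesic crosses all three arcs, and the changes in the $f_i$ cancel. If $c=\frac12$, it is trapped in both manifolds. If $c>\frac12$, it stays on the first arc, and the two integrals increase by
\[
2\int_c^1\frac{c\,b(r)\,dr}{r\sqrt{r^2-c^2}}=2\pi\qquad\text{and}\qquad2\int_c^1\frac{r\,b(r)\,dr}{\sqrt{r^2-c^2}}=2\pi .
\]
So the exit vectors always agree, while the geodesics with $c>\frac12$ are longer in $N$ by $2\pi$.
\end{proof}

\end{document}
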